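# A short proof of Le's theorem on the denominators of the Kontsevich integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le constructed an even associator in Jacobi diagrams with controlled denominators, and deduced that the degree $n$ part of the Kontsevich integral has denominator dividing $(2!\,3!\cdots n!)^4(n+1)!$. We give an elementary proof of both statements, with a smaller bound. We twist the Knizhnik–Zamolodchikov associator one degree at a time. Each twist comes from one explicit linear identity and from the vanishing of the $(n+1)$-st finite difference of a polynomial of degree at most $n$.

## 1. The theorem and earlier work

Write $x_n$ for the degree $n$ part of a series $x$. Put $\ell_j=\operatorname{lcm}(1,\dots,j)$ and
$$d_n=(2!\,3!\cdots n!)^4(n+1)!,\qquad D_n=8^{\,n-1}\ell_3\ell_4\cdots\ell_{n+1},$$
so that $d_1=2$ and $D_1=1$.

**Theorem.**

**(a)** *There is an associator $\Phi=\exp\phi$ such that $\phi^{321}=-\phi$, $\phi_n=0$ for odd $n$, and each $D_n\phi_n$ is an integer combination of connected diagrams with a leg on each of the three strands.*

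**(b)** *Let $\hat Z$ be the invariant of framed q-tangles built from $\Phi$. For every such tangle $T$ and every $n\ge1$, the element $2D_n\hat Z(T)_n$ is an integer combination of diagrams. In particular, this holds for the Kontsevich integral of every knot or link.*

The number $2D_n$ divides $d_n$. Indeed $2D_1=d_1$, and for $n\geq 2$ the ratio $D_n/D_{n-1}=8\ell_{n+1}$ divides $d_n/d_{n-1}=(n!)^3(n+1)!$. So (a) contains Le's main theorem [Le, Theorem 4.1], and (b) contains his bound for tangles and links [Le, Theorem 5.2]. His application of that bound to 3-manifolds [Le, §6] is a separate deduction, which we do not repeat.

### Earlier proofs

* **Le** [Le] solves the pentagon and hexagon equations degree by degree. He uses Drinfeld's even associator, the Le–Murakami uniqueness theorem, and the obstruction identities of Drinfeld and Bar-Natan [Dr, BN2]. He then bounds the torsion in the fourth cohomology of an integral cobar complex, using an explicit inverse of the Poincaré–Birkhoff–Witt (PBW) map.
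* **Lescop** [Les] obtains a smaller bound for links by comparing the Kontsevich integral with configuration space integrals and applying Poirier's estimates. Her bound allows primes up to $3n-4$, so it does not imply Le's.
* **Alekseev, Podkopaeva and Ševera** [APS] obtain the best bound I know,
$$\prod_{p\le n+1}p^{\lfloor pn/(p-1)^2-1/(p-1)\rfloor},$$
both for a horizontal associator and for knots. They construct $p$-adic associators from the map of $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ to the pro-$p$ Grothendieck–Teichmüller group. They then use the Grothendieck–Teichmüller Lie algebra to assemble these into a rational associator. Their main theorem does not assert evenness.

### What is new

The contribution is the proof, in particular Lemma 1. It uses no obstruction theory, PBW map, cohomology computation, configuration space integral or Galois action. Nor does it assume that a rational or an even associator exists. Rationality, evenness and the bound all follow from the same lemma.

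The bound also improves Le's, since $\log D_n=O(n^2)$ while $\log d_n$ has order $n^2\log n$. It is weaker than the bound of [APS]. Our associator, like Le's, need not be horizontal.

Several ideas are borrowed. Twisting degree by degree comes from [Dr, LM], and twisting into a prescribed subspace appears in [EH, Appendix A]. Adams operations on diagrams are studied in [BN1, KSA]. Identity (5) below is the linear form of the fact that the tensor product of a braided category is a monoidal functor [JS]. Bounding torsion by comparing two behaviours under multiplication by $t$ is a classical device for polynomial functors; compare [To].

## 2. Conventions and quoted facts

### Diagrams

A *diagram* on an oriented 1-manifold is a vertex-oriented uni-trivalent graph whose univalent vertices, the *legs*, lie on the manifold. Every component of the graph has a leg. The degree is half the number of vertices. We take complex linear combinations modulo the STU relation and complete by degree. On a set of parallel strands, stacking makes this space an algebra.

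A diagram is *connected* if its graph is nonempty and connected. On any set of strands, let $V$ be the completed span of the connected diagrams, and let $L\subset V$ be the group of their integer combinations. We use three elementary observations.

* A connected diagram of degree $n$ has at most $n+1$ legs. Indeed, with $m$ legs it has $3n-m$ edges, and it needs at least $2n-1$.
* We have $[L,L]\subset L$. To see this, move the legs of one connected diagram past those of another. By STU, each move contributes one connected diagram, up to sign.
* STU preserves the set of strands that carry legs. So the whole space, $V$ and $L$ split as direct sums according to this set. We call an element *nondegenerate* if it lies in the summand where every strand carries a leg.

Let $f$ be an element on $k$ strands, and let $A_1,\dots,A_k$ be disjoint nonempty sets of strands. The *cabling* $f(A_1,\dots,A_k)$ is the sum over all ways to move each leg on the $i$-th strand to a strand in $A_i$, keeping its height. Cabling is an algebra homomorphism. We write unions by juxtaposition, as in $f(ab,c,d)$. Thus $f^{321}=f(c,b,a)$.

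We may also *join* the end of one strand to the start of another. This is a linear operation. Cabling and joining both preserve $V$, $L$ and the degree.

### Associators

Let $r$ be the chord between two strands, and let $R=\exp(r/2)$. An *associator* is a series $\Phi$ on three strands such that $\Phi-1$ is nondegenerate and
$$\Phi(a,b,cd)\,\Phi(ab,c,d)=\Phi(b,c,d)\,\Phi(a,bc,d)\,\Phi(a,b,c),\tag{1}$$
$$R(ab,c)=\Phi(c,a,b)\,R(a,c)\,\Phi(a,c,b)^{-1}R(b,c)\,\Phi(a,b,c),\tag{2}$$
$$\Phi(c,b,a)=\Phi(a,b,c)^{-1}.\tag{3}$$
These are Le's axioms (A1)–(A4). They imply that $\phi=\log\Phi$ is nondegenerate and that $\phi^{321}=-\phi$.

We quote the following facts from the standard construction of the Kontsevich integral; see [Dr], [LM] and [Le, §§3.2, 5.1].

**(F1)** The Knizhnik–Zamolodchikov associator $\Phi_{KZ}$ is an associator over $\mathbb C$. Its logarithm is a Lie series in $r(a,b)$ and $r(b,c)$ that begins with $\frac1{24}[r(a,b),r(b,c)]$.

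**(F2)** Let $F$ be a series on two strands with $F-1$ nondegenerate and $F(a,b)=F(b,a)$. If $\Phi$ is an associator, so is its *twist*
$$\Phi^F=F(b,c)\,F(a,bc)\,\Phi(a,b,c)\,F(ab,c)^{-1}F(a,b)^{-1}.$$

**(F3)** An associator defines an invariant $\hat Z$ of framed q-tangles. It is computed by stacking and juxtaposing the following elements:

* $R^{\pm1}$ at crossings;
* cablings of $\Phi^{\pm1}$ at changes of bracketing;
* $\kappa(\Phi)^{-1/2}$ at cups and caps.

Reversing a strand multiplies a diagram by a sign. The map $\kappa$ reverses the middle strand and joins the three strands into a zigzag. On links, $\hat Z$ is unchanged by twisting, and for $\Phi_{KZ}$ it is the framed Kontsevich integral. The unframed integral is its image modulo isolated chords.

Besides the Campbell–Hausdorff theorem, we use one textbook fact about free Lie algebras. It follows from the unitriangularity of the Lyndon basis [Re, Chapter 5].

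**(F4)** A Lie polynomial whose expansion in words has integer coefficients is an integer combination of iterated brackets of the generators.

## 3. The key lemma

For $f$ on three strands and $h$ on two, the linear parts of the pentagon (1), the hexagon (2) and the twist are
$$\begin{aligned}
P_f(a,b,c,d)&=f(b,c,d)-f(ab,c,d)+f(a,bc,d)-f(a,b,cd)+f(a,b,c),\\
H_f(a,b,c)&=f(a,b,c)-f(a,c,b)+f(c,a,b),\\
\delta h(a,b,c)&=h(b,c)-h(ab,c)+h(a,bc)-h(a,b).
\end{aligned}$$
Let $W_n$ be the complex vector space of nondegenerate degree $n$ elements of $V$ on two strands.

**Lemma 1.** *Let $f\in V$ be a nondegenerate element of degree $n$ on three strands, with $f^{321}=-f$. Suppose that $P_f,H_f\in\epsilon L$ for some rational number $\epsilon$, possibly zero. Then there is $h\in W_n$ with $h(a,b)=h(b,a)$ and*
$$f+\delta h\in\frac{\epsilon}{2\ell_{n+1}}\,L .$$

**Proof.** For an integer $t\ge1$, the $t$-th *Adams operation* on a strand cables it into $t$ strands and then joins these end to end. Let $\Psi^tf$ be the result of doing this to all three strands of $f$. We compute its dependence on $t$ in two ways.

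*Step 1. For all $t\ge 1$,*
$$\Psi^tf-tf\in\delta W_n+\epsilon L.\tag{4}$$

Define an element on four strands by
$$g(a,x;b,y)=f(a,x,b)-f(a,b,x)+f(ab,x,y)-f(ax,b,y).$$
We claim that, on six strands,
$$\begin{aligned}
&f(ax,by,cz)-f(a,b,c)-f(x,y,z)\\
&\quad+g(b,y;c,z)-g(ab,xy;c,z)+g(a,x;bc,yz)-g(a,x;b,y)\ \in\ \epsilon L.
\end{aligned}\tag{5}$$

To see where this comes from, give the move $(AB)C\to A(BC)$ the weight $f(A,B,C)$, and give commutations weight zero. Then $g$ is the weight of a path from $(ax)(by)$ to $(ab)(xy)$. Formula (5) compares two paths from $((ax)(by))(cz)$ to $(a(bc))(x(yz))$, so it is an instance of Mac Lane coherence.

Here is a direct verification. The expression in (5) is $S_1+S_2+S_3$, where
$$\begin{aligned}
S_1={}&f(ax,by,cz)-f(x,y,z)+f(bc,y,z)-f(by,c,z)\\
&-f(abc,xy,z)+f(abxy,c,z)+f(abc,x,yz)-f(ax,bc,yz),\\
S_2={}&f(b,y,c)-f(b,c,y)-f(ab,xy,c)+f(ab,c,xy)-f(ab,x,y)+f(ax,b,y),\\
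S_3={}&f(a,x,bc)-f(a,bc,x)-f(a,x,b)+f(a,b,x)-f(a,b,c).
\end{aligned}$$
Put
$$u=f(ax,bc,y)-f(ax,by,c)-f(abc,x,y),\qquad v=f(ab,x,c)-f(ab,c,x)-f(ax,b,c).$$
Expanding $P=P_f$ and $H=H_f$ gives
$$\begin{aligned}
S_1+u={}&-P(ax,by,c,z)+P(ax,bc,y,z)-P(abc,x,y,z),\\
S_2-u+v={}&P(ax,b,y,c)-P(ax,b,c,y)\\
&-P(ab,x,y,c)+P(ab,x,c,y)-P(ab,c,x,y)+H(x,y,c),\\
S_3-v={}&-P(a,x,b,c)+P(a,b,x,c)-P(a,b,c,x)+H(b,c,x).
\end{aligned}$$
The right sides lie in $\epsilon L$. Adding the three equations proves (5).

Now apply the $t$-th Adams operation to the strands $x,y,z$ in (5), and join these strands to the ends of $a,b,c$ respectively. The first line becomes $\Psi^{t+1}f-f-\Psi^tf$.

Let $g_t(a,b)$ be the result of the same operation on $g(a,x;b,y)$. Every term of $g$ has a leg on $a$ or $x$, and a leg on $b$ or $y$. Hence $g_t\in W_n$. Distributing legs among parallel strands gives the same result before or after this operation, so the second line of (5) becomes $\delta g_t$. Thus
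$$\Psi^{t+1}f-\Psi^tf-f+\delta g_t\in\epsilon L.$$
Since $\Psi^1f=f$, induction on $t$ gives (4).

*Step 2. $\Psi^tf$ is a polynomial in $t$ of degree at most $n+1$, divisible by $t^3$.*

Consider a strand with $m\ge1$ legs. The Adams operation labels the legs by elements of $\{1,\dots,t\}$ in all possible ways and sorts them by label. Legs with equal labels keep their order. The resulting permutation depends only on the relative order of the labels.

Group the labellings by the number $j$ of distinct labels used. The operation becomes $\sum_{j=1}^m\binom tj\sigma_j$, where each $\sigma_j$ is a sum of permutations independent of $t$. This polynomial has degree at most $m$ and is divisible by $t$.

The element $f$ is a combination of diagrams with at least one leg on each of three strands and at most $n+1$ legs in all. The claim follows.

*Step 3. Interpolation.*

By Step 2, $(\Psi^tf-tf)/t$ is a polynomial of degree at most $n$ whose value at $t=0$ is $-f$. Its $(n+1)$-st finite difference vanishes, so
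$$f=\sum_{t=1}^{n+1}\frac{(-1)^t}{t}\binom{n+1}{t}\bigl(\Psi^tf-tf\bigr).$$
By (4), there is therefore $h_0\in W_n$ with
$$w:=f+\delta h_0\in\frac{\epsilon}{\ell_{n+1}}L.$$

Put $h_1(a,b)=h_0(b,a)$. The definition of $\delta$ gives $(\delta h_0)^{321}=-\delta h_1$, so $f+\delta h_1=-w^{321}$. Then $h=(h_0+h_1)/2$ is symmetric, and $f+\delta h=(w-w^{321})/2$. ∎

## 4. Arithmetic

Put $\lambda_k=\ell_2\ell_3\cdots\ell_k$, with $\lambda_1=1$. Clearly $k!\mid\lambda_k$.

**Lemma 2.**

**(i)** *If $k\ge2$ and $n=n_1+\dots+n_k$ with all $n_i\ge1$, then*
$$8^{k-2}\lambda_k\,D_{n_1}\cdots D_{n_k}\ \big|\ 2D_{n-1}.$$

**(ii)** *The degree $k$ part of $\log(e^{X_1}\cdots e^{X_s})$, multiplied by $\lambda_k$, is an integer combination of iterated brackets of the $X_i$.*

**Proof.** In each of the sequences $(D_n)$ and $(\lambda_n)$, the first term is $1$ and each ratio of consecutive terms divides the next ratio. Comparing factors gives
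$$D_iD_j\mid D_{i+j-1},\qquad \lambda_i\lambda_j\mid\lambda_{i+j-1}.$$

(i) It follows that $D_{k-1}D_{n_1}\cdots D_{n_k}\mid D_{n-1}$. Now use $2D_{k-1}=8^{k-2}\lambda_k$.

(ii) Expand the logarithm. The coefficient of a word of length $k$ is an integer combination of numbers $1/(m\,k_1!\cdots k_m!)$, where $k_i\ge1$ and $\sum k_i=k$. We have
$$k_1!\cdots k_m!\ \big|\ \lambda_{k_1}\cdots\lambda_{k_m}\ \big|\ \lambda_{k-m+1}.$$
If $m\ge2$, then also $m\mid\ell_k\mid\lambda_k/\lambda_{k-m+1}$. So $\lambda_k$ clears all these denominators, and (F4) applies. ∎

## 5. Proof of part (a)

Call an associator $\exp\phi$ *good through degree $n$* if $\phi\in V$ and, for all $j\le n$,
$$\phi_j=0\quad(j\text{ odd}),\qquad \phi_j\in D_j^{-1}L\quad(j\text{ even}).$$
Since $D_2=48$, fact (F1) shows that $\Phi_{KZ}$ is good through degree 2.

Let $n\ge3$, and let $\Phi=\exp\phi$ be good through degree $n-1$. Put $f=\phi_n$. Take logarithms in (1) and (2) and compare the parts of degree $n$. By Lemma 2(ii), this expresses $P_f$ and $H_f$ as integer combinations, with coefficients independent of $\Phi$, of terms
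$$\lambda_k^{-1}\cdot(\text{an iterated bracket of }y_1,\dots,y_k),\qquad k\ge2.\tag{6}$$
Each $y_i$ is a cabling of $r/2$ or of some $\phi_j$ with $2\le j<n$. The degrees $n_i$ of the $y_i$ add up to $n$.

**Even $n$.** Suppose that $s$ of the entries in (6) are cablings of $r/2$. Since $[L,L]\subset L$, the term lies in
$$\bigl(2^s\lambda_kD_{n_1}\cdots D_{n_k}\bigr)^{-1}L.$$
We always have $s\le k$. If $k=2$, then $s\le1$ because $n\ge3$. Hence $2^s\mid2\cdot8^{k-2}$, and Lemma 2(i) gives
$$P_f,\ H_f\in(4D_{n-1})^{-1}L.$$
Lemma 1 now provides a symmetric $h\in W_n$ with
$$f+\delta h\in(8\ell_{n+1}D_{n-1})^{-1}L=D_n^{-1}L.$$

**Odd $n$.** Invert (2), exchange $a$ and $b$, and use (3). The result is (2) with $R^{-1}$ in place of $R$. The automorphism that multiplies degree $j$ by $(-1)^j$ exchanges $R$ and $R^{-1}$. It therefore takes $\Phi$ to another associator, $\exp\bar\phi$.

By hypothesis, $\bar\phi$ agrees with $\phi$ below degree $n$, while $\bar\phi_n=-f$. The terms (6) are the same for the two associators. Hence $P_f=P_{-f}$ and $H_f=H_{-f}$, that is, $P_f=H_f=0$. Lemma 1 with $\epsilon=0$ provides a symmetric $h\in W_n$ with $f+\delta h=0$.

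**The twist.** In either case, twist $\Phi$ by $F=\exp h$. By (F2), the result is an associator. By the Campbell–Hausdorff theorem, its logarithm lies in $V$ and equals $\phi+\delta h$ modulo degrees greater than $n$. So it is good through degree $n$ and agrees with $\Phi$ in lower degrees.

The successive associators thus stabilize in each degree. Their limit is an associator that is good through every degree. As noted in §2, its logarithm is nondegenerate and satisfies $\phi^{321}=-\phi$. Since $L$ splits according to the strands that carry legs, $D_n\phi_n$ is an integer combination of connected nondegenerate diagrams. ∎

## 6. Proof of part (b)

Call a series $x$ *bounded* if $x_0$ and all $2D_nx_n$, for $n\ge1$, are integer combinations of diagrams. For $k\ge2$ we have $2^k\mid4\cdot8^{k-2}$ and $k!\mid\lambda_k$. So Lemma 2(i) gives
$$k!\,(2D_{n_1})\cdots(2D_{n_k})\ \big|\ 8D_{n-1}\ \big|\ D_n
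\qquad(n=n_1+\dots+n_k,\ n_i\ge1).$$
This has two consequences:

* Stacking or juxtaposing bounded series gives a bounded series.
* If $x$ is bounded and $x_0=0$, then $x^k/k!$ is twice a bounded series for every $k\ge2$.

Cabling, joining and reversing strands also preserve boundedness. It remains to check the three building blocks in (F3).

Since $r/2$ is bounded, so is $R^{\pm1}$. By part (a), $\phi$ is twice a bounded series. Hence $\Phi^{\pm1}-1$ is twice a bounded series, and in particular $\Phi^{\pm1}$ is bounded. It also follows that $\kappa(\Phi)=1+2x$ with $x$ bounded and $x_0=0$. Therefore
$$\kappa(\Phi)^{\pm1/2}=\sum_{k\ge0}\Bigl(\prod_{i=0}^{k-1}(\pm1-2i)\Bigr)\frac{x^k}{k!}$$
is bounded. Thus $\hat Z(T)$ is bounded for every framed q-tangle $T$.

Through any given degree, $\Phi$ is obtained from $\Phi_{KZ}$ by finitely many twists. By (F3), its invariant of links is the framed Kontsevich integral. The bound passes to the unframed quotient. ∎

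## References

Section and theorem numbers for [Le] refer to the arXiv version.

[APS] A. Alekseev, M. Podkopaeva, P. Ševera, *On rational Drinfeld associators*, Selecta Math. 17 (2011), 47–65; arXiv:1002.2331.

[BN1] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995), 423–472.

[BN2] D. Bar-Natan, *Non-associative tangles*, in Geometric Topology (Athens, GA, 1993), AMS/IP, 1997, 139–183.

[Dr] V. G. Drinfeld, *On quasitriangular quasi-Hopf algebras and a group closely connected with $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$*, Leningrad Math. J. 2 (1991), 829–860.

[EH] B. Enriquez, G. Halbout, *Coboundary Lie bialgebras and commutative subalgebras of universal enveloping algebras*, arXiv:math/0503608.

[JS] A. Joyal, R. Street, *Braided tensor categories*, Adv. Math. 102 (1993), 20–78.

[KSA] A. Kricker, B. Spence, I. Aitchison, *Cabling the Vassiliev invariants*, J. Knot Theory Ramifications 6 (1997), 327–358.

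[Le] T. T. Q. Le, *On denominators of the Kontsevich integral and the universal perturbative invariant of 3-manifolds*, Invent. Math. 135 (1999), 689–722; arXiv:q-alg/9704017.

[LM] T. T. Q. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. 102 (1996), 41–64; arXiv:hep-th/9401016.

[Les] C. Lescop, *About the uniqueness and the denominators of the Kontsevich integral*, arXiv:math/0004094.

[Re] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.

[To] A. Touzé, *A functorial control of integral torsion in homology*, arXiv:1310.2877.
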